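\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\mon}[1]{\langle #1\rangle}
\newcommand{\defi}[1]{\textsf{#1}}

\title{The Hanlon-Hicks-Lazarev Theorem by induction on the number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

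\begin{document}

\begin{abstract}
A normal toric subvariety of a simplicial projective toric variety has a virtual resolution whose length is its codimension. We prove this theorem of Hanlon-Hicks-Lazarev by a short induction on the number of variables. The argument needs neither Hochster's Theorem nor cellular resolutions.
\end{abstract}

\maketitle

\section{Main result}

Fix a simplicial projective toric variety $X$ over an algebraically closed field $k$, and let $S=k[x_1,\dots,x_n]$ be its Cox ring, graded by $\Cl(X)$. Hanlon-Hicks-Lazarev~\cite{HHL} discovered that toric subvarieties of $X$ have resolutions as short as their codimension allows. The shortest existing proofs either quote Hochster's Theorem on normal semigroup rings~\cite{BE}, or construct a cellular complex and compute its homology topologically~\cite{BH,BCHSY}. In this note we set the variables equal to zero one at a time, and use one long exact sequence at each step.

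The resolutions in question are those of Berkesch-Erman-Smith~\cite{BES}, which are required to be exact only after passing to sheaves.

\begin{defn}
A complex $F_\bullet$ of $\Cl(X)$-graded free $S$-modules is a \defi{virtual resolution} of a finitely generated graded module $N$ if its sheafification admits a quasi-isomorphism $\widetilde{F_\bullet}\to\widetilde N$.
\end{defn}

We prove the theorem as formulated by Brown-Erman~\cite[Theorem 1.2]{BE}.

\begin{thm}\label{thm:main}
Suppose that $Y\hookrightarrow X$ is both a toric morphism and a closed immersion, where $Y$ is a normal toric variety, and let $I\subseteq S$ be its defining ideal (Definition~\ref{def:ideal}). Then $S/I$ has a virtual resolution of length $c=\codim(Y\subseteq X)$.
\end{thm}

Order $\RR^n$ componentwise. To a subset $C\subseteq\RR^n$ we attach the $S$-module of Laurent monomials lying above it:
\[
\mon{C}=\operatorname{span}_k\{x^u : u\in\ZZ^n \text{ and } u\ge p\text{ for some }p\in C\}\subseteq k[x_1^{\pm1},\dots,x_n^{\pm1}].
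\]
The key point is Lemma~\ref{lem:convex}: \emph{if $C$ is convex, then $\Tor_i^S(\mon C,k)=0$ for $i>\dim C$.} We prove it in Section~\ref{sec:facts}, along with a routine computation on affine charts (Lemma~\ref{lem:sheaf}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_X$ and $M_Y$ be the character lattices, and view $M_X$ as the kernel of the degree map $\ZZ^n\to\Cl(X)$. Put $L=\ker(M_X\to M_Y)$, and let $V\subseteq\RR^n$ be its real span. By Lemma~\ref{lem:sheaf}(1), $\dim V=c$. The exponents of the monomials in $\mon V$ form a monoid $Q$ containing $\NN^n$ and $L$. Thus
\[
R=k[Q/L]\subseteq k[\ZZ^n/L]
\]
is an $S$-algebra, graded by $\ZZ^n/L$ and hence by $\Cl(X)$. Choose a bounded set $D$ with $V=D+L$. The images of the monomials $x^{\lceil p\rceil}$ with $p\in D$ generate $R$ as an $S$-module, and there are only finitely many of them.

The natural $S$-linear map $\mon V\to R$ restricts to an isomorphism $\mon V_u\to R_{u+L}$ for every $u\in\ZZ^n$. It therefore identifies the degree $u$ strand of the Koszul complex $K(x_1,\dots,x_n;\mon V)$ with the degree $u+L$ strand of $K(x_1,\dots,x_n;R)$. Taking homology and applying Lemma~\ref{lem:convex}, we get
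\begin{equation}\label{eq:tor}
\Tor_i^S(R,k)_{u+L}\cong\Tor_i^S(\mon V,k)_u=0\qquad\text{for all } i>c \text{ and } u\in\ZZ^n.
\end{equation}

Since $X$ is projective, the grading on $S$ is positive: degree with respect to an ample class is a homomorphism $\Cl(X)\to\ZZ$ that is positive on each $\deg(x_j)$. So $R$ has a minimal $\Cl(X)$-graded free resolution $F_\bullet$, with $\rank F_i=\dim_k\Tor_i^S(R,k)$. It has length at most $c$ by~\eqref{eq:tor}, and it is a virtual resolution of $S/I$ because $\widetilde R\cong\cO_Y\cong\widetilde{S/I}$ by Lemma~\ref{lem:sheaf}. The length is exactly $c$: the generic point of $Y$ lies in the torus of $X$, so the stalk of $\widetilde{F_\bullet}$ there is a free resolution of the residue field of a regular local ring of dimension $c$.
\end{proof}

The most important case is the diagonal embedding of $X$ in $X\times X$.

\begin{cor}[{\cite[Corollary B]{HHL}, \cite[Theorem 1.3]{BE}}]
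Over the Cox ring of $X\times X$, the quotient by the ideal of the diagonal has a virtual resolution of length $\dim X$.
\end{cor}

Such resolutions lead to the virtual analogue of Hilbert's Syzygy Theorem proposed in~\cite{BES}, and to the toric case of Orlov's conjecture on Rouquier dimension, which was settled by Favero-Huang~\cite{FH} and independently in~\cite{HHL}. These deductions are discussed in~\cite[\S1]{HHL} and~\cite[\S1]{BE}.

\medskip

Theorem~\ref{thm:main} has several earlier proofs. Hanlon-Hicks-Lazarev build an explicit complex from a stratified real torus and prove exactness with discrete Morse theory. In the smooth case, Favero-Sapronov~\cite{FS} recover that complex from the coherent-constructible correspondence. Brown-Erman resolve the normalization of $S/I$, and bound the length using Hochster's Theorem that normal affine semigroup rings are Cohen-Macaulay~\cite[Theorem 1]{Hoc}. That citation carries the main difficulty: already for $X=\PP^{n-1}$, Theorem~\ref{thm:main} implies that $Y$ is Cohen-Macaulay.

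The simplest proofs we know that avoid Hochster's Theorem, and the closest to ours, are those of Borisov-Han~\cite{BH} and Berkesch-Cranton Heller-Smith-Yang~\cite{BCHSY}. They subdivide $V$ by a periodic hyperplane arrangement, orient and label the cells, and define a free complex on the cells of $V/L$. They then identify each graded strand with the cellular chain complex of a polyhedron $\{p\in V:p\le u\}$, and conclude by the topological invariance of cellular homology. Lemma~\ref{lem:convex} replaces all of these steps. It uses no topology and nothing about faces of polyhedra; convexity enters only to show that a certain set of real numbers is an interval. In exchange, the cellular proofs give more than Theorem~\ref{thm:main} asks for, namely explicit terms and differentials, and our argument does not describe these. See also~\cite{Han} for the differentials of the minimal resolution.

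The framework around Lemma~\ref{lem:convex} is borrowed. The idea of minimally resolving a finite $S$-algebra with the same sheaf as $S/I$ is Brown-Erman's. The ring $R$ appears in~\cite[\S2]{BH}, and the module $\mon V$ appears in~\cite{BCHSY}. Passing from an $L$-invariant monomial module to its quotient, as in~\eqref{eq:tor}, is due to Bayer-Sturmfels~\cite[\S3]{BS}, and convexity was already the source of exactness for Bayer-Popescu-Sturmfels~\cite[\S3]{BPS}. What is new, to our knowledge, is the observation that allowing an arbitrary convex set in place of $V$ makes a direct induction possible.

\begin{remark}
The same argument reproves Hochster's Theorem for a normal affine semigroup $P$ with no nonzero units. Choose $n$ nonzero generators of $P$, and let $L\subseteq\ZZ^n$ be the lattice of relations among them. Normality says that $Q/L=P$. So~\eqref{eq:tor} bounds the projective dimension of $k[P]$ by $\rank L=n-\dim k[P]$, and $k[P]$ is Cohen-Macaulay by the Auslander-Buchsbaum formula. The cellular approach has this consequence too~\cite[\S1]{BCHSY}.
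\end{remark}

\section{Elementary facts about convex sets and toric varieties}\label{sec:facts}

The dimension of a convex set is that of its affine span, and $\dim\emptyset=-1$. In the following lemma, $S=k[x_1,\dots,x_n]$ is any polynomial ring, and $C$ need not be closed or bounded.

\begin{lemma}\label{lem:convex}
If $C\subseteq\RR^n$ is convex, then $\Tor_i^S(\mon C,k)=0$ for all $i>\dim C$.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=0$ being clear. Let $S'=S/(x_n)$, and write $p\mapsto p'$ for the projection $\RR^n\to\RR^{n-1}$ that forgets the last coordinate. For $a\in\ZZ$, consider the slice and the slab
\[
A_a=\{p\in C: p_n=a\}\ \subseteq\ B_a=\{p\in C: a\le p_n\le a+1\}.
\]
Their projections $A_a'\subseteq B_a'$ are convex. We claim that, as $S'$-modules,
\begin{equation}\label{eq:slice}
\mon C/x_n\mon C\ \cong\ \bigoplus_{a\in\ZZ}\ \mon{B_a'}/\mon{A_a'}.
\end{equation}
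Indeed, for $v\in\ZZ^{n-1}$, the set $J=\{p_n: p\in C,\ p'\le v\}$ is a possibly empty interval, because $C$ is convex. Hence
\begin{align*}
x^vx_n^{a+1}\in\mon C\setminus x_n\mon C
&\iff J\text{ meets }(-\infty,a+1]\text{ but not }(-\infty,a]\\
&\iff J\text{ meets }[a,a+1]\text{ but not }\{a\}\\
&\iff x^v\in\mon{B_a'}\setminus\mon{A_a'}.
\end{align*}
This matches the monomial bases of the two sides of~\eqref{eq:slice}. The matching is $S'$-linear, since on either side $x_j$ sends a basis monomial $m$ to $x_jm$ if that is a basis monomial, and to zero otherwise.

As $x_n$ is a nonzerodivisor on $\mon C$, a free resolution of $\mon C$ reduces modulo $x_n$ to a free resolution of $\mon C/x_n\mon C$. Thus $\Tor_i^S(\mon C,k)\cong\Tor_i^{S'}(\mon C/x_n\mon C,k)$, and we may treat the summands of~\eqref{eq:slice} separately. If $A_a=B_a$, the summand is zero. Otherwise $C$ is not contained in the hyperplane $p_n=a$, so $\dim A_a'\le\dim C-1$. Of course $\dim B_a'\le\dim C$. For $i>\dim C$, both outer terms of the exact sequence
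\[
\Tor_i^{S'}(\mon{B_a'},k)\to\Tor_i^{S'}(\mon{B_a'}/\mon{A_a'},k)\to\Tor_{i-1}^{S'}(\mon{A_a'},k)
\]
therefore vanish by induction, and so does the middle term.
\end{proof}

For the remaining lemma, we recall the Cox construction~\cite[\S\S5.1--5.3]{CLS}. Each cone in the fan of $X$ gives an affine chart $U=\Spec\,(S_f)_0$, where $f$ is the product of the variables whose rays lie outside the cone. The maps $\Spec S_f\to U$ are surjective, and they glue to a map $\pi$ from an open subset of $\Spec S$ onto $X$. The sheaf associated to a graded module $N$ is given by $\widetilde N(U)=(N_f)_0$; in particular, $N\mapsto\widetilde N$ is exact.

\begin{defn}\label{def:ideal}
The \defi{defining ideal} $I$ of $Y\hookrightarrow X$ is generated by the homogeneous polynomials that vanish on $\pi^{-1}(Y)$.\footnote{Brown-Erman take all polynomials vanishing on $\pi^{-1}(Y)$. This is the same ideal whenever theirs is homogeneous, as it must be for $S/I$ to be a graded module.}
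\end{defn}

\begin{lemma}\label{lem:sheaf}
In the setting of Theorem~\ref{thm:main}, let $L=\ker(M_X\to M_Y)\subseteq\ZZ^n$.
\begin{enumerate}
\item We have $M_Y=M_X/L$, and so $\rank L=c$.
\item If $R\subseteq k[\ZZ^n/L]$ is a $\Cl(X)$-graded $S$-subalgebra that is finitely generated as an $S$-module, then $\widetilde R\cong\cO_Y$.
\item We have $\widetilde{S/I}\cong\cO_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map of tori $T_Y\to T_X$ is an immersion and a homomorphism, hence a closed immersion. So $k[M_X]\to k[M_Y]$ is surjective, which gives (1).

Fix a chart $U=\Spec\,(S_f)_0$. The variety $Y\cap U$ is closed in $U$ and contains $T_Y$ as a dense open subset, so its coordinate ring is the image of $(S_f)_0$ in $k[M_Y]$. By (1), $k[M_Y]$ is the degree zero part of $k[\ZZ^n/L]$, a ring in which $f$ is a unit. Therefore
\[
\cO_Y(Y\cap U)\subseteq (R_f)_0\subseteq k[M_Y]\subseteq k(Y).
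\]
Each element of $(R_f)_0$ satisfies a monic equation over $S_f$, and taking degree zero parts gives one over $(S_f)_0$. Since $Y$ is normal, the first inclusion is an equality. These equalities all hold inside $k(Y)$, so they are compatible with restriction. This gives (2).

Finally, $g/f^m\in(S_f)_0$ lies in $(I_f)_0$ if and only if $g$ vanishes on $\pi^{-1}(Y)\cap\Spec S_f$. As $\Spec S_f\to U$ is surjective, this holds if and only if $g/f^m$ vanishes on $Y\cap U$. So $\widetilde I$ is the ideal sheaf of $Y$, which gives (3).
\end{proof}

\section{Examples}

\begin{example}
Let $n\ge2$ and $d\ge1$, and let $C$ be the simplex $\{p\ge0: p_1+\dots+p_n=d\}$. Write $\mathfrak m\subseteq S$ and $\mathfrak n\subseteq S'$ for the ideals generated by the variables. Then $\mon C=\mathfrak m^d$, and~\eqref{eq:slice} reads
\[
\mathfrak m^d/x_n\mathfrak m^d\ \cong\ \mathfrak n^d\oplus\mathfrak n^{d-1}/\mathfrak n^d\oplus\dots\oplus S'/\mathfrak n,
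\]
with summands indexed by $a=-1,0,\dots,d-1$. The projective dimension of $\mathfrak m^d$ is $n-1=\dim C$, so Lemma~\ref{lem:convex} is sharp.
\end{example}

\begin{example}
Embed $Y=\PP^1$ in $X=\PP^3$ by $[s^4:s^3t:st^3:t^4]$. Here $c=2$, and $L$ and $V$ are the integral and real kernels of
\[
\begin{pmatrix}4&3&1&0\\0&1&3&4\end{pmatrix}.
\]
The ring $S/I$ has depth $1$, so its minimal free resolution has length $3$. It is the image of $\mon L$ in $k[\ZZ^4/L]$, and the comparison of Koszul complexes used for~\eqref{eq:tor} shows that $\Tor_3^S(\mon L,k)\ne0$. Since $L$ lies in a plane, the convexity hypothesis in Lemma~\ref{lem:convex} cannot be dropped.

Replacing $L$ by its convex hull $V$ adds the point $p=(-1,\tfrac32,-\tfrac12,0)$, and with it the monomial $x^{\lceil p\rceil}=x_2^2/x_1$, which maps to $s^2t^2$. The ring $R$ is the fourth Veronese subring of $k[s,t]$, generated over $S$ by $1$ and $s^2t^2$. The virtual resolution of $S/I$ produced by our proof has the form
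\[
S\oplus S(-1)\longleftarrow S(-2)^5\longleftarrow S(-3)^3\longleftarrow0.
\]
\end{example}

\begin{remark}
The proof never uses that $X$ is simplicial, and it uses projectivity only to make the grading on $S$ positive. Torsion in $\ZZ^n/L$ can make $\Spec R$ reducible or, in positive characteristic, nonreduced. These cases need no separate treatment, because the proof never examines the components of $\Spec R$.
\end{remark}

\end{document}
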